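\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\bM{\mathbb{M}}
\def\bS{\mathbb{S}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\fB{\mathfrak{B}}
\def\fL{\mathfrak{L}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Stokes system with layers meeting the boundary]{Conormal derivative problems for the stationary Stokes system with layers meeting the boundary}
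\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conormal derivative problem for the stationary Stokes system on a Reifenberg flat domain is known to be solvable in $W^1_q\times L_q$ when the coefficients are locally close to functions of one variable, provided that near the boundary this variable is the normal one. We remove this proviso. For symmetric, strongly elliptic coefficients, in every dimension, the problem is solvable for $4/3\le q\le 4$, whatever the angles at which the layers meet the boundary. For every other $q$ there is a counterexample with a scalar viscosity, and without symmetry only $q=2$ survives. For the traction problem, where ellipticity holds only on symmetric matrices, we obtain the range $4/3<q<4$, which is sharp except possibly for the endpoints.
\end{abstract}

\maketitle

\section{Introduction}

We consider the conormal derivative problem
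\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\Div u&=g &&\text{in }\Omega,\\
\Div(ADu+pI)&=f+\Div F &&\text{in }\Omega,\\
(ADu+pI)n&=Fn &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\Omega\subset\bR^d$, $d\ge2$, is a bounded domain with outward normal $n$, and $(ADu)_{i\alpha}=A^{\alpha\beta}_{ij}D_\beta u_j$. The coefficients are either strongly elliptic, as for $ADu=\nu(x)Du$, or elliptic only on symmetric matrices, as for the viscous stress $ADu=\nu(x)(Du+Du^{T})$. They are partially BMO: in each small ball they are close in the mean to a measurable function of a single variable $x\cdot\ell$. This describes a layered medium, such as several fluids separated by interfaces.

For constant coefficients, the Neumann problem for the Stokes system in Lipschitz domains goes back to Fabes--Kenig--Verchota \cite{FKV}; see Miao--Peng \cite{MP} for recent results and references. The Dirichlet problem was treated by Choi--Lee \cite{CL} and Byun--So \cite{BS} for coefficients with small mean oscillations, and by Dong--Kim \cite{DK1,DK2} for partially BMO coefficients. Our starting point is the theorem of Choi--Dong--Kim \cite{CDK}, which gives the solvability of \eqref{eq:main} in $W^1_q\times L_q$, $1<q<\infty$, for strongly elliptic, partially BMO coefficients on Reifenberg flat domains. It was applied to Green functions in \cite{CDK2}. For scalar equations, a weaker flatness condition was introduced by Dong--Li \cite{DL}.

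In \cite{DK1,DK2,CDK} the direction $\ell$ is arbitrary in the interior, but near the boundary it has to be almost normal to $\partial\Omega$. This excludes an interface that cuts the boundary at a fixed angle, already for two fluids separated by a plane in a ball. Such interfaces have been studied for finitely many materials. For scalar equations with piecewise constant coefficients on polyhedra, $W^1_q$ theory was developed by Maz'ya--Elschner--Rehberg--Schmidt \cite{MERS} and Elschner--Kaiser--Rehberg--Schmidt \cite{EKRS}. Druet \cite{Dr} obtained Lipschitz estimates for two materials under compatibility conditions at the contact line. Savar\'e \cite{Sa} and Knees \cite{Kn} proved fractional differentiability for transmission problems under monotonicity conditions on the materials. For coefficients that are merely measurable in a tangential direction, Dong \cite{Do} proved $W^2_q$ estimates for scalar equations in nondivergence form, while Dong--Kim \cite{DK3} showed that the $W^1_q$ estimate for the scalar Dirichlet problem in a half plane can fail for any $q>2$.

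In this paper we find the exponents for which the theorem of \cite{CDK} holds with no relation between $\ell$ and the boundary. If $A$ is symmetric and strongly elliptic, it holds in an open interval containing $[4/3,4]$, in every dimension (Theorem \ref{thm1}). The number, thickness and order of the layers are unrestricted, and the angle of contact may change with the point and the scale. The interval $[4/3,4]$ is exactly the set of exponents that work for all ellipticity constants, and without symmetry this set reduces to $\{2\}$ (Theorem \ref{thm2}). For coefficients that are elliptic only on symmetric matrices we obtain $4/3<q<4$, and all $q$ when the layers follow the boundary. In this case we do not decide the two endpoints $q=4/3$ and $q=4$.

The main step is an estimate in a half space for coefficients depending only on $x\cdot\ell$. If $\ell$ is not normal, one can no longer differentiate in all tangential directions. There is, however, a direction that is parallel to the layers and points into the domain. Comparing $u$ with its translates in this direction, we show that the energy in a boundary strip of width $t$ is $O(t)$. The translation method is due to Savar\'e \cite{Sa}; it is a finite difference form of the Rellich identity that Jerison--Kenig \cite{JK} used for transversally independent coefficients. The solution is smooth in the $d-2$ directions tangent to both the layers and the boundary, which is why the exponent does not depend on $d$. To reach $q=4$ we continue $u$ across the boundary by means of its trace and apply interior estimates. This argument degenerates at small angles, and there we regard the half space as a Reifenberg flat domain with normal $\ell$. The passage to general domains uses the reflection of test functions from \cite{CDK} and the real variable method of Caffarelli--Peral \cite{CP} and Shen \cite{Sh}. Finally, a very viscous thin wedge acts as a clamped boundary. This produces the singularity of the mixed problem, for which the range $4/3<q<4$ is familiar; see \cite{CDL}.

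The paper is arranged as follows. Section \ref{S2} contains the assumptions and the main results. In Section \ref{S3} we collect auxiliary results and prove a local perturbation theorem. Section \ref{S4} treats layered coefficients in a half space. Theorem \ref{thm1} is proved in Section \ref{S5} and Theorem \ref{thm2} in Section \ref{S6}. The Korn--Poincar\'e inequalities that we need are derived in the Appendix.

\section{Main results}\label{S2}

We write $x=(x_1,x')=(x_1,x_2,x'')$, $\Omega_R(x_0)=\Omega\cap B_R(x_0)$, $B_R=B_R(0)$, $\bR^d_+=\{x_1>0\}$, and $B_R^\pm=B_R\cap\{\pm x_1>0\}$. The average of $u$ over $G$ is $(u)_G$, the uncentered maximal operator is $\cM$, and $q'=q/(q-1)$. We set $(Du)_{i\alpha}=D_\alpha u_i$, and $\xi:\eta$ is the Euclidean product of matrices.

Let $\bM$ be the space of real $d\times d$ matrices and $\bS$ the subspace of symmetric ones. Throughout, $\bE$ is either $\bM$ or $\bS$, and $P$ is the orthogonal projection of $\bM$ onto $\bE$. We put $\cD u=PDu$ and denote the kernel of $\cD$ by $\cR$. Thus $\cR$ consists of the constant vectors if $\bE=\bM$, and of the infinitesimal rigid motions if $\bE=\bS$.

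The coefficient $A$ is a measurable function on $\bR^d$ whose values are linear maps of $\bM$. For some $\delta\in(0,1]$ it satisfies
\begin{equation}\label{eq:ell}
A=PAP,\qquad |A\xi|\le\delta^{-1}|\xi|,\qquad A\xi:\xi\ge\delta|P\xi|^2\quad\text{for all }\xi\in\bM .
\end{equation}
For $\bE=\bM$ this is strong ellipticity. We call $A$ \emph{symmetric} if $A\xi:\eta=\xi:A\eta$, that is, $A^{\alpha\beta}_{ij}=A^{\beta\alpha}_{ji}$. A \emph{laminate with direction $\ell$}, where $|\ell|=1$, is a coefficient that satisfies \eqref{eq:ell} and depends only on $x\cdot\ell$. The stress of a pair $(u,p)$ is the $\bE$-valued function $T=ADu+pI$.

A pair $(u,p)\in W^1_q(\Omega)^d\times L_q(\Omega)$ is a weak solution of \eqref{eq:main} if $\Div u=g$ and
\[
\int_\Omega T:D\phi\,dx=\int_\Omega F:D\phi\,dx-\int_\Omega f\cdot\phi\,dx\quad\text{for all }\phi\in W^1_{q'}(\Omega)^d .
\]
We normalize $u$ by means of the decomposition $W^1_q(\Omega)^d=\tilde W^1_q(\Omega)^d\oplus\cR$, where
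\[
\tilde W^1_q(\Omega)^d=\{u\in W^1_q(\Omega)^d:(u)_\Omega=0,\ (Du-\cD u)_\Omega=0\}.
\]

\begin{assumption}[$\gamma,\theta$]\label{ass}
There is $R_0>0$ such that the following hold for $0<R\le R_0$.
\begin{enumerate}[(i)]
\item If $B_R(x_0)\subset\Omega$, there is a laminate $A_0$ with
\begin{equation}\label{eq:bmo}
(|A-A_0|)_{B_R(x_0)}\le\gamma .
\end{equation}
\item If $x_0\in\partial\Omega$, there are a laminate $A_0$, with direction $\ell$, satisfying \eqref{eq:bmo}, and a unit vector $n_0$ with $|\ell\cdot n_0|\ge\cos\theta$, such that
\begin{equation}\label{eq:flat}
\begin{aligned}
B_R(x_0)\cap\{(x-x_0)\cdot n_0>\gamma R\}&\subset\Omega_R(x_0)\\
&\subset\{(x-x_0)\cdot n_0>-\gamma R\}.
\end{aligned}
\end{equation}
\end{enumerate}
\end{assumption}

The assumption of \cite{CDK} corresponds to $\theta=0$. For $\theta=\pi/2$ the vectors $\ell$ and $n_0$ are unrelated.

\begin{theorem}\label{thm1}
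There is $\varepsilon=\varepsilon(d,\delta)>0$ with the following property. Let $\Omega$ be a domain with $\operatorname{diam}\Omega\le K$, let $q,q_1\in(1,\infty)$ with $q_1\ge qd/(q+d)$, and suppose that one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $\theta=\pi/2$, $\bE=\bM$, $A$ is symmetric, and $\max\{q,q'\}<4+\varepsilon$;
\item $\theta=\pi/2$, $\bE=\bS$, $A$ is symmetric, and $4/3<q<4$;
\item $\theta=0$.
\end{enumerate}
Then there is $\gamma=\gamma(d,\delta,q)>0$ such that, under Assumption \ref{ass} $(\gamma,\theta)$, for any $F\in L_q(\Omega;\bE)$, $g\in L_q(\Omega)$, and $f\in L_{q_1}(\Omega)^d$ orthogonal to $\cR$, the problem \eqref{eq:main} has a unique weak solution $(u,p)\in\tilde W^1_q(\Omega)^d\times L_q(\Omega)$. Moreover,
\[
\|Du\|_{L_q(\Omega)}+\|p\|_{L_q(\Omega)}\le N\|f\|_{L_{q_1}(\Omega)}+\tilde N\big(\|F\|_{L_q(\Omega)}+\|g\|_{L_q(\Omega)}\big),
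\]
where $N=N(d,\delta,q,q_1,R_0,K)$ and $\tilde N=\tilde N(d,\delta,q,R_0,K)$.
\end{theorem}

Case (c) with $\bE=\bM$ is the theorem of \cite{CDK}. To state the converse, we say that \eqref{eq:main} is \emph{well posed in $L_q$} if, for $f=0$ and all $F\in L_q(\Omega;\bE)$ and $g\in L_q(\Omega)$, it has a unique weak solution in $\tilde W^1_q(\Omega)^d\times L_q(\Omega)$.

\begin{theorem}\label{thm2}
Let $d\ge2$, $\bE\in\{\bM,\bS\}$, and $q\in(1,\infty)$. There is a smooth bounded domain $\Omega$ for which the following hold.
\begin{enumerate}[\upshape(a)]
\item If $q\notin[4/3,4]$ and $0<\theta\le\pi/2$, there is a scalar function $\nu$, bounded between two positive constants, such that $A=\nu P$ satisfies Assumption \ref{ass} $(\gamma,\theta)$ for every $\gamma>0$, but \eqref{eq:main} is not well posed in $L_q$.
\item If $q\ne2$, there is a nonsymmetric laminate $A$, taking two values, for which \eqref{eq:main} is not well posed in $L_q$. It satisfies Assumption \ref{ass} $(\gamma,\pi/2)$ for every $\gamma>0$.
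\end{enumerate}
\end{theorem}

\begin{remark}
Let $\Omega$ be a bounded $C^1$ domain, and let $A$ be uniformly continuous on each component of the complement of finitely many disjoint closed $C^1$ hypersurfaces of $\bR^d$. Then Assumption \ref{ass} $(\gamma,\pi/2)$ holds for every $\gamma>0$, however these hypersurfaces cross or touch $\partial\Omega$. If $A$ is symmetric and $d\le3$, Theorem \ref{thm1} applies with some $q>d$ and gives H\"older continuity of the velocity up to the contact lines.
\end{remark}

\begin{remark}
Assumption \ref{ass} $(\gamma,\theta)$ implies Assumption \ref{ass} $(\gamma+\theta,0)$. Hence case (c) allows a small angle depending on $d,\delta,q$. By Theorem \ref{thm2} (a), for $q\notin[4/3,4]$ no positive angle works for all $\delta$.
\end{remark}

\section{Auxiliary results}\label{S3}

In this section $\Omega$ may be unbounded or equal to $\bR^d$. We assume that \eqref{eq:flat} holds, with some $n_0$, for all $x_0\in\partial\Omega$ and $R\le R_0$, and that $\gamma\le\gamma_1$. Here $\gamma_1=\gamma_1(d)\in(0,1/48]$ is fixed in the Appendix.

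\subsection{$W^1_2$-solvability}

The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:korn}
\textup{(a)} Let $\sigma=2d/(d+1)$, $R\le R_0/4$, and either $x_0\in\partial\Omega$ or $B_{2R}(x_0)\subset\Omega$. For $u\in W^1_2(\Omega_{2R}(x_0))^d$ there is $u_*\in\cR$ with
\[
\|u-u_*\|_{L_2(\Omega_R(x_0))}\le N(d)R^{1/2}\|\cD u\|_{L_\sigma(\Omega_{2R}(x_0))}.
\]

\textup{(b)} Let $\operatorname{diam}\Omega\le K$ and $1<q<\infty$. Then $C^\infty(\overline\Omega)$ is dense in $W^1_q(\Omega)$. For $u\in\tilde W^1_q(\Omega)^d$ and $1\le t<\infty$ with $1/t\ge1/q-1/d$,
\[
\|u\|_{L_t(\Omega)}+\|Du\|_{L_q(\Omega)}\le N(d,q,t,R_0,K)\|\cD u\|_{L_q(\Omega)} .
\]
If $q>2$, $u\in\tilde W^1_2(\Omega)^d$, and $\cD u\in L_q(\Omega)$, then $u\in\tilde W^1_q(\Omega)^d$.
\end{lemma}

We also use the classical Korn inequality on balls and half balls, and the Bogovski\u{\i} operator $\fB$ of a ball $B$. For every $t\in(1,\infty)$, this operator maps functions $\psi\in L_t(B)$ of mean zero into $\mathring W^1_t(B)^d$, with $\Div\fB\psi=\psi$ and $\|D\fB\psi\|_{L_t}\le N(d,t)\|\psi\|_{L_t}$.

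\begin{lemma}\label{lem:L2}
Let $(G,X)$ be one of the following pairs:
\begin{enumerate}[\upshape(a)]
\item $G=B_R^+$, and $X$ consists of the restrictions to $G$ of elements of $\mathring W^1_2(B_R)^d$;
\item $G=\Omega$ with $\operatorname{diam}\Omega\le K$, and $X=\tilde W^1_2(\Omega)^d$.
\end{enumerate}
For $F\in L_2(G;\bM)$ and $g\in L_2(G)$ there is a unique $(w,\pi)\in X\times L_2(G)$ such that $\Div w=g$ and $\int_G(ADw+\pi I-F):D\phi\,dx=0$ for all $\phi\in X$. Moreover,
\[
\|Dw\|_{L_2(G)}+\|\pi\|_{L_2(G)}\le N\big(\|F\|_{L_2(G)}+\|g\|_{L_2(G)}\big),
\]
where $N=N(d,\delta)$ in case \textup{(a)} and $N=N(d,\delta,R_0,K)$ in case \textup{(b)}.
\end{lemma}

\begin{proof}
In case (a) we scale to $R=1$. In both cases $\|\phi\|_{W^1_2}\le N\|\cD\phi\|_{L_2}$ on $X$. In case (a) this follows from Korn's inequality and $X\cap\cR=\{0\}$, and in case (b) from Lemma \ref{lem:korn}. Also, $\Div:X\to L_2(G)$ has a bounded right inverse. In case (a) apply $\fB$ to the odd extension of $g$. In case (b) take the gradient of the Newtonian potential of $g1_\Omega$ and subtract an element of $\cR$.

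We may therefore assume that $g=0$, and find $w$ by the Lax--Milgram lemma on the divergence free subspace of $X$. The functional $\phi\mapsto\int_G(F-ADw):D\phi\,dx$ vanishes on this subspace. So it equals $\int_G\pi\Div\phi\,dx$ for a unique $\pi\in L_2(G)$, which satisfies the stated bound.
\end{proof}

\subsection{Reverse H\"older's inequality}

Let $B$ be a ball, $F\in L_2(\Omega\cap B;\bE)$, and $g\in L_2(\Omega\cap B)$. We call $(u,p)\in W^1_2(\Omega\cap B)^d\times L_2(\Omega\cap B)$ a \emph{solution in $B$} with data $(F,g)$ if $\Div u=g$ and
\[
\int_{\Omega\cap B}(T-F):D\phi\,dx=0
\]
for all $\phi\in W^1_2(\Omega\cap B)^d$ that vanish near $\partial B$. We always write
\[
U=(|\cD u|+|p|)1_\Omega,\qquad h=(|F|+|g|)1_\Omega .
\]
Subtracting an element of $\cR$ from $u$ changes neither the equations nor $U$.

\begin{lemma}\label{lem:cover}
Let $\Lambda\ge4$ and let $B$ be a ball of radius $R$. Then $\Omega\cap B$ is covered by at most $N=N(d,\Lambda)$ balls $B_\rho(y)$ such that $R/N\le\Lambda\rho\le R/2$, $B_{\Lambda\rho}(y)\subset2B$, and either $y\in\partial\Omega$ or $B_{\Lambda\rho}(y)\subset\Omega$.
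\end{lemma}

\begin{proof}
Cover $\Omega\cap B$ by at most $N$ balls $B_\rho(y)$ with $y\in\Omega\cap B$ and $\rho=R/(4\Lambda^2)$. If $B_{\Lambda\rho}(y)\not\subset\Omega$, replace $B_\rho(y)$ by $B_{2\Lambda\rho}(\bar y)$, where $\bar y\in\partial\Omega$ and $|y-\bar y|<\Lambda\rho$.
\end{proof}

The next lemma is a local version of \cite[Section 3.2]{CDK} that includes $\bE=\bS$.

\begin{lemma}\label{lem:rh}
Let $q>2$. There are $s\in(2,q)$ and $N$, depending only on $d,\delta,q$, such that if $B$ is a ball of radius at most $R_0$ and $(u,p)$ is a solution in $2B$ with $h\in L_q(2B)$, then
\[
(U^s)_B^{1/s}\le N(U^2)_{2B}^{1/2}+N(h^s)_{2B}^{1/s}.
\]
\end{lemma}

\begin{proof}
Let $B_{4\rho}(y)\subset2B$ with $\rho\le R_0/8$, and assume that $y\in\partial\Omega$ or $B_{4\rho}(y)\subset\Omega$. We may take $y=0$. Choose $u_*$ by Lemma \ref{lem:korn} (a) with $R=2\rho$, and let $\zeta\in C_0^\infty(B_{2\rho})$ be a standard cutoff function equal to $1$ on $B_\rho$. We test with $\zeta^2(u-u_*)$. Since $T-F$ is $\bE$-valued,
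\begin{align*}
\int_\Omega\zeta^2ADu:Du\,dx&=\int_\Omega\zeta^2(F:\cD u-pg)\,dx\\
&\quad-2\int_\Omega\zeta(T-F):\big((u-u_*)\otimes D\zeta\big)\,dx .
\end{align*}
By Young's inequality, for any $\epsilon>0$ the quantity $(|\cD u|^21_\Omega)_{B_\rho}$ is at most
\begin{equation}\label{eq:rh}
\epsilon(U^2)_{B_{4\rho}}+N_\epsilon(U^\sigma)_{B_{4\rho}}^{2/\sigma}+N_\epsilon(h^2)_{B_{4\rho}} .
\end{equation}
Next put $\bar p=p1_\Omega$ and test with $\fB(\bar p-(\bar p)_{B_\rho})$, where $\fB$ is the operator of $B_\rho$. This gives
\[
\|\bar p-(\bar p)_{B_\rho}\|_{L_2(B_\rho)}\le N\||\cD u|+|F|\|_{L_2(\Omega_\rho)}.
\]
So $(U^2)_{B_\rho}$ also has a bound of the form \eqref{eq:rh}. By Lemma \ref{lem:cover} with $\Lambda=4$, for every ball $B'$ with $2B'\subset2B$ we get
\[
(U^2)_{B'}\le\epsilon(U^2)_{2B'}+N_\epsilon(U^\sigma)_{2B'}^{2/\sigma}+N_\epsilon(h^2)_{2B'} .
\]
As $\sigma<2$, Gehring's lemma \cite[Ch.~V]{Gi} completes the proof.
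\end{proof}

\subsection{A perturbation argument}

\begin{lemma}\label{lem:int}
Let $A$ be a laminate, $\Omega=\bR^d$, and let $(u,p)$ be a solution in $B_2$ with zero data. Then, with $N=N(d,\delta)$,
\[
\|\cD u\|_{L_\infty(B_1)}\le N\|\cD u\|_{L_2(B_2)},\qquad\|p\|_{L_\infty(B_1)}\le N\|U\|_{L_2(B_2)} .
\]
\end{lemma}

\begin{proof}
For $\bE=\bM$ this is \cite[Lemma 4.1 (a)]{DK2}; see also \cite[Section 4]{CDK}. If $\bE=\bS$, put $\tilde A\xi=A\xi+\frac\delta2((\operatorname{tr}\xi)I-\xi^T)$. Then $\tilde A\xi:\xi\ge\frac\delta2|\xi|^2$. Since $(\Div u)I-Du^T$ is divergence free, $(u,p)$ is also a solution for $\tilde A$. Apply the first case after subtracting a rigid motion, and use Korn's inequality.
\end{proof}

The following is a special case of \cite[Theorem 4.2.3]{Sh}.

\begin{lemma}\label{lem:shen}
Let $2<q<r<\infty$, let $\hat B$ be a ball, and let $U\in L_2(4\hat B)$ and $k\in L_q(4\hat B)$ be nonnegative. Suppose that for each ball $B$ with $2B\subset4\hat B$ there are $V,W\ge0$ such that $U\le V+W$ in $B$ and
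\[
(V^r)_B^{1/r}\le N_1(U^2)_{2B}^{1/2}+N_1\inf_Bk,\qquad(W^2)_B^{1/2}\le\eta(U^2)_{2B}^{1/2}+N_1\inf_Bk .
\]
If $\eta\le\eta_0(d,q,r,N_1)$, then $(U^q)_{\hat B}^{1/q}\le N(U^2)_{4\hat B}^{1/2}+N(k^q)_{4\hat B}^{1/q}$, where $N=N(d,q,r,N_1)$.
\end{lemma}

Fix $\delta$ and $\bE$, and let $\fL$ be either the class of all laminates or the class of symmetric laminates. A solution in $B_R$ with zero data for the domain $\bR^d_+$ will be called a \emph{null solution in $B_R^+$}. We say that $\fL$ has \emph{property $\mathrm H(r,\theta)$ with constant $N_0$} if, for every $A\in\fL$ whose direction satisfies $|\ell\cdot e_1|\ge\cos\theta$, every null solution in $B_{16}^+$ satisfies
\begin{equation}\label{eq:H}
\|U\|_{L_r(B_1^+)}\le N_0\|U\|_{L_2(B_{16}^+)} .
\end{equation}
Both classes are invariant under translations, dilations, and orthogonal changes of coordinates applied to $x$ and $u$ together. So \eqref{eq:H} transfers to any half ball.

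\begin{proposition}\label{prop:pert}
Let $2<q<r<\infty$, and let $\fL$ have property $\mathrm H(r,\theta)$ with constant $N_0$. There are $\gamma>0$ and $N$, depending only on $d,\delta,q,r,N_0$, such that the following holds. If Assumption \ref{ass} $(\gamma,\theta)$ is satisfied with $A_0\in\fL$, $\hat B$ is a ball of radius at most $R_0/4$, and $(u,p)$ is a solution in $4\hat B$ with $h\in L_q(4\hat B)$, then
\begin{equation}\label{eq:loc}
(U^q)_{\hat B}^{1/q}\le N(U^2)_{4\hat B}^{1/2}+N(h^q)_{4\hat B}^{1/q}.
\end{equation}
If $\Omega=\bR^d$, property $\mathrm H(r,\theta)$ is not needed.
\end{proposition}

\begin{proof}
Take $s$ from Lemma \ref{lem:rh} and put $\beta=1/2-1/s$. Let $B_{2\rho}(y)\subset4\hat B$, and assume that $y\in\partial\Omega$ or $B_{2\rho}(y)\subset\Omega$. We take $y=0$, and claim that $U\le V+W$ in $B_{\rho/32}$, where
\begin{equation}\label{eq:dec}
\begin{aligned}
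(W^2)_{B_{\rho/32}}^{1/2}&\le N\gamma^\beta(U^2)_{B_{2\rho}}^{1/2}+N(h^s)_{B_{2\rho}}^{1/s},\\
(V^r)_{B_{\rho/32}}^{1/r}&\le N(U^2)_{B_{2\rho}}^{1/2}+N(h^s)_{B_{2\rho}}^{1/s},
\end{aligned}
\end{equation}
with $N$ independent of $\gamma$.

\emph{Case 1. $0\in\partial\Omega$.} Let $A_0$ and $n_0$ correspond to $B_\rho$, and choose coordinates with $n_0=e_1$. Put
\[
y_0=\gamma\rho e_1,\qquad G=y_0+B^+_{\rho/2}\subset\Omega_\rho,\qquad S=\Omega_\rho\cap\{x_1\le\gamma\rho\}.
\]
Then $|S|\le N\gamma\rho^d$. For $\phi\in C_0^\infty(B_{\rho/2}(y_0))^d$, let $\tilde\phi$ be the even extension of $\phi|_{\{x_1>\gamma\rho\}}$ across the plane $x_1=\gamma\rho$. Testing with $\tilde\phi$ and reflecting the integral over $S$, we obtain
\[
\int_G(T-F):D\phi\,dx=-\int_S(T-F):D\tilde\phi\,dx=\int_GF_1:D\phi\,dx,
\]
where $F_1$ does not depend on $\phi$ and $\|F_1\|_{L_2(G)}\le\|T-F\|_{L_2(S)}$. Hence
\[
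\int_G(A_0Du+pI):D\phi\,dx=\int_GF_2:D\phi\,dx,\qquad F_2=F+F_1+(A_0-A)\cD u .
\]
By H\"older's inequality, \eqref{eq:bmo}, and the boundedness of $A-A_0$,
\begin{equation}\label{eq:err}
\rho^{-d/2}\big(\|F_2\|_{L_2(G)}+\|U\|_{L_2(S)}\big)\le N\gamma^\beta(U^s)_{B_\rho}^{1/s}+N(h^2)_{B_\rho}^{1/2}.
\end{equation}
Let $(w,\pi)$ be given by Lemma \ref{lem:L2} (a) in $G$, with coefficient $A_0$ and data $(F_2,g)$. Then $(u-w,p-\pi)$ is a null solution for $A_0$ in the half ball $G$. Set
\[
W=(|\cD w|+|\pi|)1_G+U1_S,\qquad V=(|\cD(u-w)|+|p-\pi|)1_G .
\]
We have $\Omega_{\rho/32}\subset S\cup(y_0+B^+_{\rho/32})$. The first line of \eqref{eq:dec} follows from Lemma \ref{lem:L2}, \eqref{eq:err}, and Lemma \ref{lem:rh}. The second follows from \eqref{eq:H}, since $V\le U+W$.

\emph{Case 2. $B_{2\rho}\subset\Omega$.} Repeat the construction with $G=-\frac\rho4e_1+B^+_{\rho/2}$, $S=\emptyset$, and $F_1=0$. Now $B_{\rho/4}\subset G\subset B_\rho$, and Lemma \ref{lem:int} replaces \eqref{eq:H}. The claim is proved.

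Given a ball $B$ with $2B\subset4\hat B$, apply Lemma \ref{lem:cover} with $\Lambda=64$ and add up the functions $V$ and $W$, each restricted to its covering ball. This verifies the hypotheses of Lemma \ref{lem:shen} with $\eta=N\gamma^\beta$ and $k=(\cM(h^s1_{4\hat B}))^{1/s}$. Since $q>s$, we have $\|k\|_{L_q}\le N\|h\|_{L_q(4\hat B)}$. Thus \eqref{eq:loc} holds when $\gamma$ is small.
\end{proof}

\section{$L_r$-estimates for laminates}\label{S4}

In this section $A$ is a laminate with direction $\ell$, and $(u,p)$ is a null solution in $B_{16}^+$. Multiplying by a constant and subtracting an element of $\cR$, we assume that
\begin{equation}\label{eq:norm}
\|U\|_{L_2(B_{16}^+)}=1,\qquad\|u\|_{W^1_2(B_{16}^+)}\le N(d).
\end{equation}
Let $\theta\in[0,\pi/2]$ be the angle between the layers and the boundary. After an orthogonal change of the variables $x'$ and, if necessary, a change of the sign of $\ell$,
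\[
\ell=(\cos\theta,-\sin\theta,0,\dots,0).
\]

\begin{lemma}\label{lem:tan}
\textup{(a)} For $2\le r<\infty$ and $R\le16$, we have $\|p\|_{L_r(B_R^+)}\le N(d,\delta,r)\|\cD u\|_{L_r(B_R^+)}$.

\textup{(b)} Let $\partial$ be a derivative of order $j$ in the variables $x''$, or in the variables $x'$ if $\theta=0$. Then $(\partial u,\partial p)$ is a null solution in $B_{14}^+$, and
\[
\|\partial u\|_{W^1_2(B_{14}^+)}+\|\partial p\|_{L_2(B_{14}^+)}\le N(d,\delta,j).
\]
\end{lemma}

\begin{proof}
Let $\psi\in L_\infty(B_R^+)$, and let $\phi$ be the image under $\fB$ of its odd extension. Then $\int p\psi=-\int ADu:D\phi$ and $\|D\phi\|_{L_{r'}}\le N\|\psi\|_{L_{r'}}$. This proves (a).

For $1\le\rho<R\le16$, test with $\zeta^2u$, where $\zeta\in C_0^\infty(B_R)$ equals $1$ on $B_\rho$. By (a),
\[
\|\cD u\|^2_{L_2(B_\rho^+)}\le\tfrac12\|\cD u\|^2_{L_2(B_R^+)}+N(R-\rho)^{-2}\|u\|^2_{L_2(B_R^+)} .
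\]
The usual iteration removes the first term on the right. With (a) and Korn's inequality we get
\[
\|u\|_{W^1_2(B_\rho^+)}+\|p\|_{L_2(B_\rho^+)}\le N(d,\delta,\rho,R)\|u\|_{L_2(B_R^+)} .
\]
This inequality holds for any null solution. Difference quotients in directions orthogonal to $e_1$ and $\ell$ are again null solutions, so (b) follows by induction on $j$.
\end{proof}

The next lemma reduces \eqref{eq:H} to a property of the trace $u^0=u(0,\cdot)$.

\begin{lemma}\label{lem:glue}
Let $2<r<\infty$, and suppose that $w\in W^1_2(B_4^-)^d$ has trace $u^0$ on $B_4\cap\{x_1=0\}$. Then
\[
\|U\|_{L_r(B_1^+)}\le N(d,\delta,r)\big(1+\|Dw\|_{L_r(B_4^-)}\big).
\]
\end{lemma}

\begin{proof}
The pair equal to $(u,p)$ in $B_4^+$ and to $(w,0)$ in $B_4^-$ is a solution in $B_4$ for the domain $\bR^d$, with data $F=(ADw)1_{B_4^-}$ and $g=(\Div w)1_{B_4^-}$. Apply Proposition \ref{prop:pert} with $\Omega=\bR^d$ and $A_0=A$.
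\end{proof}

\begin{lemma}\label{lem:small}
For each $r\in(2,\infty)$ there is $\theta_0=\theta_0(d,\delta,r)>0$ such that the class of all laminates has property $\mathrm H(r,\theta_0)$, with a constant depending only on $d,\delta,r$.
\end{lemma}

\begin{proof}
If $\theta=0$, Lemma \ref{lem:tan} (b) and the trace and Sobolev theorems show that $|D_{x'}u^0|\le N$ for $|x'|<4$. Lemma \ref{lem:glue} with $w(x)=u^0(x')$ then gives $\mathrm H(r,0)$ for every $r\in(2,\infty)$.

Let $\gamma$ be the constant of Proposition \ref{prop:pert} for the angle $0$ and the exponents $(r,2r)$ in place of $(q,r)$. If $\theta\le\gamma$, then $|\ell-e_1|\le\gamma$. Hence $\bR^d_+$ and $A$ satisfy Assumption \ref{ass} $(\gamma,0)$ at all scales, with $A_0=A$ and $n_0=\ell$. So \eqref{eq:loc} gives \eqref{eq:H}, and we take $\theta_0=\gamma$.
\end{proof}

The following lemma is the only place where symmetry is used.

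\begin{lemma}\label{lem:rellich}
Let $A$ be symmetric and $\theta>0$, and let $(v,\pi)$ be a null solution in $B_{14}^+$. Then for all $t>0$,
\[
\int_{B_{12}^+\cap\{x_1<t\}}|\cD v|^2\,dx\le\frac{N(d,\delta)\,t}{\sin\theta}\int_{B_{14}^+}\big(|Dv|^2+|\pi|^2\big)\,dx .
\]
\end{lemma}

\begin{proof}
We may assume that the last integral equals $1$ and that $t=\tau\sin\theta$ with $0<\tau\le1/2$. The vector $e=(\sin\theta,\cos\theta,0,\dots,0)$ is orthogonal to $\ell$, so $A(x+\tau e)=A(x)$. Put
\[
w=v(\cdot+\tau e)-v,\qquad a=ADv:Dv .
\]
Since $e$ points into $\bR^d_+$, we have $w\in W^1_2(B_{13}^+)^d$, $\Div w=0$, and $\|w\|_{L_2(B_{13}^+)}\le\tau$. By the symmetry of $A$,
\[
a(\cdot+\tau e)-a=2ADv:Dw+ADw:Dw\ge2ADv:Dw .
\]
Fix $\zeta\in C_0^\infty(B_{13})$ with $\zeta\ge0$ and $\zeta=1$ on $B_{12}$, and test the equation for $v$ with $\zeta w$. As $\Div w=0$,
\[
\int_{\bR^d_+}\zeta ADv:Dw\,dx=-\int_{\bR^d_+}(ADv+\pi I):(w\otimes D\zeta)\,dx\ge-N\tau .
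\]
It follows that
\begin{align*}
-N\tau&\le\int_{\bR^d_+}\zeta\,\big(a(\cdot+\tau e)-a\big)\,dx\\
&=\int_{\{x_1>t\}}\big(\zeta(\cdot-\tau e)-\zeta\big)a\,dx-\int_{\{0<x_1<t\}}\zeta a\,dx .
\end{align*}
The first integral in the last line is at most $N\tau$. Hence so is the second, and the lemma follows from \eqref{eq:ell}.
\end{proof}

\begin{proposition}\label{prop:model}
The class of symmetric laminates has property $\mathrm H(r,\pi/2)$, with a constant depending only on $d,\delta,r$, in the following cases:
\begin{enumerate}[\upshape(a)]
\item $\bE=\bM$ and $r=4+\varepsilon$, for some $\varepsilon=\varepsilon(d,\delta)>0$;
\item $\bE=\bS$ and $2<r<4$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove \eqref{eq:H} with $r=4$ in case (a), and with $2<r<4$ in case (b). By Lemma \ref{lem:small} we may assume that $\theta\ge\theta_0(d,\delta,4)$. Let
\[
Q=\{x'=(x_2,x''):|x_2|<8,\ |x''|<4\},
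\]
so that $(0,4)\times Q\subset B_{12}^+$. For $d=2$ the variables $x''$ are absent. Lemmas \ref{lem:tan} (b) and \ref{lem:rellich} give
\begin{equation}\label{eq:strip}
\sum_{j=0}^d\int_0^t\int_Q|D_{x''}^j\cD u|^2\,dx'\,dx_1\le Nt,\qquad0<t\le4 .
\end{equation}

\emph{Case} (b). Put $b(x_1,x_2)=\esssup_{|x''|<4}|\cD u(x_1,x_2,x'')|$. By \eqref{eq:strip} and the Sobolev embedding in $x''$,
\[
\int_0^t\int_{-8}^8b^2\,dx_2\,dx_1\le Nt .
\]
For almost every $x\in B_1^+$, Lemma \ref{lem:int} in the ball $B_{x_1}(x)$ yields
\[
|\cD u(x)|^2\le Nx_1^{-d}\int_{B_{x_1}(x)}|\cD u|^2\,dy\le Nx_1^{-2}\int_0^{2x_1}\int_{-8}^8b^2\,dy_2\,dy_1\le Nx_1^{-1}.
\]
Using \eqref{eq:strip} once more, we get
\[
\int_{B_1^+\cap\{t/2<x_1<t\}}|\cD u|^r\,dx\le Nt^{1-(r-2)/2}.
\]
Since $r<4$, we can sum over $t=2^{-i}$, $i\ge0$. Lemma \ref{lem:tan} (a) bounds the pressure, and \eqref{eq:H} follows.

\emph{Case} (a). Now $\cD u=Du$. The averages $u^t=t^{-1}\int_0^tu(x_1,\cdot)\,dx_1$ converge to $u^0$ in $L_2(Q)$ as $t\to0$. By \eqref{eq:strip}, the functions $D_{x''}^jD_{x'}u^t$, $j\le d$, are bounded in $L_2(Q)$ by $N$. So the same is true for $u^0$. By the Sobolev embedding in $x''$, the function
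\[
b(x_2)=1_{(-8,8)}(x_2)\esssup_{|x''|<4}|D_{x'}u^0(x_2,x'')|
\]
satisfies $\|b\|_{L_2(\bR)}\le N$. For $x\in B_4^-$ define
\[
w(x)=\frac12\int_{-1}^1u^0(x_2+\tau x_1,x'')\,d\tau .
\]
Then $w\in W^1_2(B_4^-)^d$ has trace $u^0$, as is seen by approximating $u^0$ in $W^1_2(Q)$ by smooth functions. Moreover,
\[
|Dw(x)|\le\frac N{|x_1|}\int_{x_2-|x_1|}^{x_2+|x_1|}b(\tau)\,d\tau\le N\min\{\cM b(x_2),|x_1|^{-1/2}\}.
\]
Since $\int_0^\infty\min\{c^4,t^{-2}\}\,dt=2c^2$, we obtain
\[
\int_{B_4^-}|Dw|^4\,dx\le N\int_\bR(\cM b)^2\,dx_2\le N .
\]
Lemma \ref{lem:glue} now gives \eqref{eq:H} with $r=4$.

Thus $\mathrm H(4,\pi/2)$ holds with a constant depending only on $d$ and $\delta$. Combining it with Lemma \ref{lem:int} and Lemma \ref{lem:cover} with $\Lambda=16$, we find that $(U^4)_B^{1/4}\le N(U^2)_{2B}^{1/2}$ for every ball $B$ with $2B\subset B_{16}$. By Gehring's lemma, \eqref{eq:H} holds with $r=4+\varepsilon(d,\delta)$.
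\end{proof}

\section{$L_q$-estimates for the Stokes system}\label{S5}

\begin{proof}[Proof of Theorem \ref{thm1}]
We take $\varepsilon$ from Proposition \ref{prop:model} and require $\gamma\le\gamma_1$.

By Lemma \ref{lem:korn} (b) and the Hahn--Banach theorem, every bounded linear functional on $W^1_{q'}(\Omega)^d$ that vanishes on $\cR$ has the form
\begin{equation}\label{eq:HB}
\phi\mapsto\int_\Omega\tilde F:D\phi\,dx,\qquad\tilde F\in L_q(\Omega;\bE).
\end{equation}
The condition on $q_1$ means that $1/q_1'\ge1/q'-1/d$. So $|\int_\Omega f\cdot\phi\,dx|\le N\|f\|_{L_{q_1}}\|\cD\phi\|_{L_{q'}}$, and this functional has the form \eqref{eq:HB} with $\|\tilde F\|_{L_q}\le N\|f\|_{L_{q_1}}$. We may therefore assume that $f=0$. The case $q=2$ is then Lemma \ref{lem:L2} (b), because all terms of the weak formulation vanish for $\phi\in\cR$.

\emph{Case 1. $q>2$.} In cases (a) and (b) we may replace each $A_0$ in Assumption \ref{ass} by its symmetric part, which preserves \eqref{eq:ell} and \eqref{eq:bmo}. Let $\fL$ be the class of symmetric laminates in these two cases, and the class of all laminates in case (c). By Proposition \ref{prop:model} or Lemma \ref{lem:small}, $\fL$ has property $\mathrm H(r,\theta)$ for some $r=r(d,\delta,q)>q$. Choose $\gamma$ by Proposition \ref{prop:pert}.

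Let $(u,p)$ be the solution in $\tilde W^1_2(\Omega)^d\times L_2(\Omega)$. Cover $\Omega$ by $N(d,R_0,K)$ balls of radius $R_0/4$ and apply \eqref{eq:loc} in each of them. With the $L_2$-estimate, this gives
\[
\|U\|_{L_q(\Omega)}\le N\|U\|_{L_2(\Omega)}+N\|h\|_{L_q(\Omega)}\le N\|h\|_{L_q(\Omega)} .
\]
By Lemma \ref{lem:korn} (b), $u\in\tilde W^1_q(\Omega)^d$, the required estimate holds, and the weak formulation extends by density to $\phi\in W^1_{q'}(\Omega)^d$. Uniqueness follows from uniqueness for $q=2$.

\emph{Case 2. $q<2$.} Let $Z_q=\tilde W^1_q(\Omega)^d\times L_q(\Omega)$, and define $\cS_q^A:Z_q\to Z_{q'}^*$ by
\[
\langle\cS_q^A(u,p),(\phi,\psi)\rangle=\int_\Omega\big(ADu:D\phi+p\Div\phi+\psi\Div u\big)\,dx .
\]
By \eqref{eq:HB}, the problem is well posed in $L_q$ exactly when $\cS^A_q$ is an isomorphism, and the estimate is a bound for the inverse. The adjoint of $\cS_q^A$ is $\cS_{q'}^{A^*}$, where $A^*$ is the pointwise adjoint of $A$. The pair $(A^*,q')$ satisfies the same hypotheses as $(A,q)$. Case 1 shows that $\cS_{q'}^{A^*}$ is an isomorphism with the required bound, and hence so is $\cS_q^A$.
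\end{proof}

\section{Counterexamples}\label{S6}

In this section the half space is $\{x_2>0\}$. We fix a smooth bounded domain $\Omega$ with $\Omega\cap B_3=B_3\cap\{x_2>0\}$. By the duality in Section \ref{S5}, it suffices to prove Theorem \ref{thm2} for $q>2$.

We use plane flows $u=(u_1,u_2,0,\dots,0)$ depending only on $z=x_1+ix_2$, and identify $u$ with $u_1+iu_2$. Let $J=e_2\otimes e_1-e_1\otimes e_2$, and let $m_0=1$ if $\bE=\bM$ and $m_0=2$ if $\bE=\bS$. For $\nu>0$ and $k\in\bR$ put
\begin{equation}\label{eq:Ak}
A\xi=\nu\big(m_0P\xi+kP((P\xi)J)\big),\qquad m=m_0-ik,\qquad\kappa=4/m-1 .
\end{equation}
Since $A\xi:\xi=\nu m_0|P\xi|^2$, condition \eqref{eq:ell} holds. The next lemma is a form of the classical Goursat representation.

\begin{lemma}\label{lem:goursat}
Let $\nu$ and $k$ be constant, and let $\varphi$ be holomorphic in a domain of $\bC$ that is symmetric about the real axis. Put
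\begin{equation}\label{eq:goursat}
u=\varphi(z)+\kappa\varphi(\bar z)-(z-\bar z)\overline{\varphi'(z)},\qquad\Phi=i\nu m\big(u-(1+\kappa)\varphi\big),
\end{equation}
and $p=\nu\big(4\re\varphi'-2(m_0-1)k\im\varphi'\big)$. Then $\Div u=0$, and $\Phi=0$ on the real axis. The upper left $2\times2$ block of $T=ADu+pI$ has columns $D_2\Phi$ and $-D_1\Phi$, and the other entries of $T$ are those of $pI$.
\end{lemma}

\begin{proof}
The assertion about the real axis is clear. We have $D_1u-iD_2u=2\varphi'-2\overline{\varphi'}$. Thus $\Div u=0$ and $D_1u_2-D_2u_1=4\im\varphi'$. Working with $2\times2$ matrices, we also get
\[
Du+4(\re\varphi')I=D\big(i(u-4\varphi)\big)J,\qquad Du^T=D(iu)J .
\]
If $\bE=\bS$, then $(\cD u)J$ is symmetric and equals $(Du)J+2(\im\varphi')I$. In both cases the block of $T$ is therefore
\[
\nu D\big(im_0u-4i\varphi+ku\big)J=(D\Phi)J .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cut}
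Let $q>2$ and $0<\re\lambda<1-2/q$. Split the upper half plane into two sectors by a ray from the origin. Suppose that in each sector $A$ has the form \eqref{eq:Ak} with constant $\nu$ and $k$, and that $u,p,\Phi$ are given by Lemma \ref{lem:goursat}, with $\varphi$ a linear combination of $z^\lambda$ and $z^{\bar\lambda}$ in the right sector, and of $(-z)^\lambda$ and $(-z)^{\bar\lambda}$ in the left one. Assume that $u\not\equiv0$, and that $u$ and $\Phi$ are continuous across the ray. Then \eqref{eq:main} is not well posed in $L_q$ for any coefficient that satisfies \eqref{eq:ell} and agrees with $A$ in $\Omega_1=\Omega\cap B_1$.
\end{lemma}

\begin{proof}
Put $\mu=\re\lambda$. Then $|u|+|\Phi|\le N|z|^\mu$ and $|Du|+|D\Phi|+|p|\le N|z|^{\mu-1}$. Thus $u$ and $\Phi$ belong to $W^1_2(\Omega)$. Since $\Phi$ vanishes on $\{x_2=0\}$ and $p$ does not depend on $x''$, integration by parts gives
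\[
\int_\Omega T:D\phi\,dx=0\quad\text{for }\phi\in C_0^\infty(B_1)^d .
\]
There is $c>1$ with $u(cz)=c^\mu u(z)$: take $c=e^{2\pi/|\im\lambda|}$, or $c=2$ if $\lambda$ is real. As $u$ is not constant and $(1-\mu)q>2$, summation over annuli shows that $Du$ is not in $L_q$ in any neighborhood of the origin.

Let $\zeta\in C_0^\infty(B_1)$ equal $1$ near the origin. Then $g=\Div(\zeta u)=u\cdot D\zeta$ is bounded. For $\phi\in C^\infty(\overline\Omega)^d$,
\begin{align*}
L(\phi):&=\int_\Omega\big(AD(\zeta u)+\zeta pI\big):D\phi\,dx\\
&=\int_\Omega A(u\otimes D\zeta):D\phi\,dx-\int_\Omega T:(\phi\otimes D\zeta)\,dx .
\end{align*}
We have $|T|\le Nx_2^{\mu-1}$ with $\mu>0$. The trace inequality on the planes $x_2=\text{const}$ therefore gives $|L(\phi)|\le N\|\phi\|_{W^1_1(\Omega)}$. Also, $L$ vanishes on $\cR$. By \eqref{eq:HB}, $L$ is represented by some $F\in L_q(\Omega;\bE)$.

Up to an element of $\cR$, the pair $(\zeta u,\zeta p)$ is the unique solution in $W^1_2\times L_2$ with data $(F,g)$. It is not in $W^1_q\times L_q$, so there is no solution in that space.
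\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} \textup{(a)}]
Let $q>4$ and $k=0$, so that $\kappa=3$ or $\kappa=1$. For $c\in\bC^2$ take $\varphi=c_1z^\lambda+\bar c_2z^{\bar\lambda}$ in \eqref{eq:goursat}. With $z=\rho e^{i\vartheta}$, substitution gives
\[
u=\rho^\lambda(Xc)_1+\overline{\rho^\lambda(Xc)_2},\qquad\frac\Phi{i\nu m}=\rho^\lambda(Yc)_1+\overline{\rho^\lambda(Yc)_2},
\]
where
\begin{gather*}
Y=Y(\lambda,\vartheta)=2i\begin{pmatrix}-\kappa\sin\lambda\vartheta&-\lambda e^{i(1-\lambda)\vartheta}\sin\vartheta\\ \lambda e^{-i(1-\lambda)\vartheta}\sin\vartheta&\kappa\sin\lambda\vartheta\end{pmatrix},\\
X=X(\lambda,\vartheta)=Y+(1+\kappa)\operatorname{diag}\big(e^{i\lambda\vartheta},e^{-i\lambda\vartheta}\big).
\end{gather*}
In particular,
\begin{align*}
\det X&=1+\kappa^2+2\kappa\cos2\lambda\vartheta-4\lambda^2\sin^2\vartheta,\\
\det Y&=4(\kappa^2\sin^2\lambda\vartheta-\lambda^2\sin^2\vartheta).
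\end{align*}
For $0<|\vartheta|\le\pi$, neither of these entire functions of $\lambda$ vanishes identically.

We use this solution with $\nu=1$ in the sector $0<\vartheta<\alpha$. In the sector $\alpha<\vartheta<\pi$ we take $\nu=1/\epsilon$ and $\varphi=\tilde c_1(-z)^\lambda+\overline{\tilde c_2}(-z)^{\bar\lambda}$. The same formulas then hold with $\tilde c$ and $\vartheta-\pi$ in place of $c$ and $\vartheta$. Thus $u$ and $\Phi$ are continuous across the ray $\vartheta=\alpha$ if
\begin{equation}\label{eq:match}
X(\lambda,\alpha)c=X(\lambda,\alpha-\pi)\tilde c,\qquad\epsilon Y(\lambda,\alpha)c=Y(\lambda,\alpha-\pi)\tilde c .
\end{equation}
Let $\Delta(\lambda,\epsilon)$ be the determinant of this system. It is entire in $(\lambda,\epsilon)$, and
\[
\Delta(\lambda,0)=\det X(\lambda,\alpha)\det Y(\lambda,\alpha-\pi).
\]
The function $\det X(\cdot,\pi)$ vanishes at $\frac12+\frac{i\log\kappa}{2\pi}$. Since $q>4$, this point lies in the strip $\Sigma=\{0<\re\lambda<1-2/q\}$. By Hurwitz's theorem we can fix $\alpha\in(\pi-\theta,\pi)$ such that $\det X(\cdot,\alpha)$ has a zero in $\Sigma$. By the same theorem, $\Delta(\cdot,\epsilon)$ has a zero $\lambda\in\Sigma$ for some $\epsilon\in(0,1)$.

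Take a nonzero solution $(c,\tilde c)$ of \eqref{eq:match}. Multiplying it by $i$ if necessary, which matters only for real $\lambda$, we have $\varphi\not\equiv0$ in one of the sectors. Since $u=(1+\kappa)\varphi$ on the real axis, $u\not\equiv0$.

Finally, let $\ell=(-\sin\alpha,\cos\alpha,0,\dots,0)$, and let $\chi\in C_0^\infty(B_2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_1$. Put
\[
A=m_0\big(1+(\epsilon^{-1}-1)\chi1_{\{x\cdot\ell>0\}}\big)P .
\]
This coefficient is constant outside $B_2$, and $|\ell\cdot e_2|\ge\cos\theta$. Freezing $\chi$ at the center of each small ball, we see that Assumption \ref{ass} $(\gamma,\theta)$ holds for every $\gamma>0$. Lemma \ref{lem:cut} completes the proof.
\end{proof}

The second example adapts the scalar one of Kenig--Koch--Pipher--Toro \cite{KKPT}; compare also \cite{DK3}.

\begin{proof}[Proof of Theorem \ref{thm2} \textup{(b)}]
Let $q>2$ and $\nu=1$. We use \eqref{eq:Ak} with $k=s/\lambda$ for $x_1>0$, and with $-k$ for $x_1<0$. Here $s\in[-3,-1]$, and $\lambda>0$ is small.

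In the first quadrant take $\varphi=mwe^{-i\pi\lambda/2}z^\lambda$, where $w=w_1+iw_2\in\bC$. In the second quadrant take $\overline{\varphi(-\bar z)}$. There $m$ is replaced by $\bar m$, so \eqref{eq:goursat} yields the functions $\overline{u(-\bar z)}$ and $-\overline{\Phi(-\bar z)}$. By homogeneity, $u$ and $\Phi$ are continuous across the imaginary axis if $u(i)$ and $\Phi(i)/i=m(u(i)-4w)$ are real. We write these conditions as
\begin{equation}\label{eq:match2}
\im u(i)=0,\qquad\im\big(\lambda m(u(i)-4w)\big)=0,
\end{equation}
where
\[
u(i)=\big(m(1-e^{-i\pi\lambda})+4e^{-i\pi\lambda}\big)w+2\lambda\bar m\bar w .
\]
This is a real linear system for $(w_1,w_2)$. As $\lambda\to0$ we have $\lambda m\to-is$ and $u(i)\to(\pi s+4)w+2is\bar w$. So the left sides in \eqref{eq:match2} tend to
\[
2sw_1+(\pi s+4)w_2\qquad\text{and}\qquad-s^2(\pi w_1+2w_2).
\]
The limiting determinant is $s^2((\pi^2-4)s+4\pi)$, which is negative at $s=-3$ and positive at $s=-1$. Hence, for every sufficiently small $\lambda\in(0,1-2/q)$, there is $s\in(-3,-1)$ such that \eqref{eq:match2} has a solution $w\ne0$. Then $u=4\varphi/m\ne0$ on the positive real axis, and Lemma \ref{lem:cut} applies.
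\end{proof}

\section{Appendix: Korn--Poincar\'e inequalities}

A bounded domain $G$ is a John domain with constant $c>0$ if it has a point $z_0$ to which every $x\in G$ can be joined by a curve such that, at each point $y$ of the curve, $\dist(y,\partial G)$ is at least $c$ times the length of the arc from $x$ to $y$. We use two facts about such domains. Their constants depend only on $d$, $c$, and the exponents.
\begin{enumerate}[(J1)]
\item If $u\in W^1_1(G)$, $1<q<\infty$, and $1\le t<\infty$ with $1/t\ge1/q-1/d$, then
\[
\|u-(u)_G\|_{L_t(G)}\le N|G|^{1/d+1/t-1/q}\|Du\|_{L_q(G)} ;
\]
see \cite{Bo}.
\item There is one linear operator $\fB$ that, for every $t\in(1,\infty)$, maps functions $\psi\in L_t(G)$ of mean zero into $\mathring W^1_t(G)^d$, with $\Div\fB\psi=\psi$ and $\|D\fB\psi\|_{L_t}\le N\|\psi\|_{L_t}$; see \cite{ADM,DRS}.
\end{enumerate}

As in \cite{ADM}, (J2) implies Korn's inequality. We need it in the form
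\begin{equation}\label{eq:korn}
\|Du-(Du-\cD u)_G\|_{L_q(G)}\le N\|\cD u\|_{L_q(G)},\qquad1<q<\infty,
\end{equation}
for $u$ that is only known to lie in $W^1_t(G)^d$ for some $t>1$. There is nothing to prove if $\bE=\bM$. If $\bE=\bS$, put $E=\cD u$ and $\omega=Du-E$. Then $D_k\omega_{ij}=D_jE_{ik}-D_iE_{jk}$. For bounded $\psi$ of mean zero, the field $v=\fB\psi$ lies in $\mathring W^1_{t'}(G)^d$, and therefore
\[
\Big|\int_G\omega_{ij}\psi\,dx\Big|=\Big|\int_G(E_{ik}D_jv_k-E_{jk}D_iv_k)\,dx\Big|\le N\|E\|_{L_q}\|\psi\|_{L_{q'}} .
\]
This proves \eqref{eq:korn}.

\begin{proof}[Proof of Lemma \ref{lem:korn}]
There is $\gamma_1\in(0,1/48]$ such that a bounded domain satisfying \eqref{eq:flat} with $\gamma\le\gamma_1$ is a Sobolev extension domain and a John domain, with constants depending only on $d$, $R_0$, and $K$; see \cite{LMS} and \cite[Remark 3.3]{DK2}. So (b) follows from (J1) and \eqref{eq:korn}.

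For (a) we may take $x_0=0$. It suffices to find a John domain $G$, with an absolute constant, such that $\Omega_R\subset G\subset\Omega_{2R}$. We then apply \eqref{eq:korn} and (J1) in $G$ with $q=\sigma$ and $t=2$. In the interior case we take $G=B_R$.

Let $0\in\partial\Omega$. It is proved in the Appendix of \cite{CDK} that there is $z_0\in\Omega_R$ such that every $x\in\Omega_R$ is joined to $z_0$ by a curve $\eta_x:[0,1]\to\Omega_{7R/4}$ with
\[
\eta_x(0)=x,\qquad\operatorname{Lip}(\eta_x)\le5R,\qquad\dist(\eta_x(s),\partial\Omega)\ge c_0Rs,
\]
where $c_0\in(0,1)$ is an absolute constant. Put $\rho(y)=\frac14\min\{\dist(y,\partial\Omega),R\}$, and let $G$ be the union of the balls $B_{\rho(y)}(y)$ over all points $y$ of all these curves. Then $\Omega_R\subset G\subset\Omega_{2R}$.

Given a point in the ball centered at $y=\eta_x(s)$, move along a radius to $y$ and then along $\eta_x$ to $z_0$. On the radius, the distance to $\partial G$ is at least the length travelled. At a later point $\bar y=\eta_x(\bar s)$, the length travelled is at most
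\[
\rho(y)+5R\bar s\le\rho(\bar y)+10R\bar s\le(1+40/c_0)\rho(\bar y),
\]
while $\dist(\bar y,\partial G)\ge\rho(\bar y)$. Thus $G$ is a John domain with an absolute constant.
\end{proof}

\end{document}
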